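\documentclass[a4paper]{llncs}
\usepackage{amsfonts,amsmath}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\alf}{alph}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Rr}{\mathbb R}
\newtheorem{Question}{Question}

\title{A Coloring Problem for the Suffixes\\ of an Infinite Word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Whenever the factors of an infinite word are finitely colored, some suffix of the word has a monochromatic factorization. We prove that a fixed number of colors can push this suffix arbitrarily far: for every aperiodic word and every finite set of its suffixes, there is a $5$-coloring under which none of these suffixes has a monochromatic factorization. The main step is that two colors suffice to exclude, for all suffixes at once, monochromatic factorizations into words of bounded length. For the first $n\geq 2$ suffixes of a standard Sturmian word, exactly three colors are needed.
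\end{abstract}

\section{Introduction}

One of the basic applications of Ramsey's theorem to infinite words is the following result, which goes back to Sch\"utzenberger \cite{Sch}.

\begin{theorem}\label{thm:schutz}
For every finite coloring of the non-empty factors of an infinite word $w$, one can write $w=VU_1U_2\cdots$ with all the $U_i$ of the same color.
\end{theorem}

Brown \cite{Br} and Zamboni \cite{Za} asked whether, for aperiodic $w$, a suitable coloring forces $V$ to be non-empty. De Luca, Pribavkina and Zamboni \cite{DPZ1} achieved this with $3$ colors for Sturmian words, and with $k+1$ colors for aperiodic standard episturmian words on $k$ letters. After further partial results \cite{BPS,DPZ2,ST}, Wojcik and Zamboni \cite{WZ} showed that $2$ colors suffice for every non-periodic word. Ivan, Leader and Zamboni \cite{ILZ} later proved that a finite coloring can rule out every $V$ if products $U_{i_1}\cdots U_{i_n}$, $i_1<\cdots<i_n$, are also required to have the common color.

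We impose no condition on products, and ask how long $V$ can be forced to be.

\begin{Question}\label{que:main}
Is there an integer $k$ such that, for every aperiodic word $w$ and every $N\geq 0$, some $k$-coloring forces $|V|>N$ in Theorem~\ref{thm:schutz}?
\end{Question}

The problem of Brown and Zamboni is the case $N=0$. Applying the theorem of \cite{WZ} to each of the first $N+1$ suffixes costs $2^{N+1}$ colors, and its proof can be adapted to give $N+2$. That argument works for any $N+1$ non-periodic words, and in such generality the number of colors must tend to infinity (Section~\ref{sec:sep}).

We answer Question~\ref{que:main} affirmatively with $k=5$, over any alphabet (Theorem~\ref{thm:five}). More generally, we determine all sets of suffixes of an infinite word for which one finite coloring can exclude monochromatic factorizations, and show that five colors always suffice (Theorem~\ref{thm:char}).

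The proof rests on a second result: for every aperiodic word, some $2$-coloring forces the lengths $|U_i|$ in Theorem~\ref{thm:schutz} to be unbounded, whatever $V$ is (Theorem~\ref{thm:two}). Here both the hypothesis and the number of colors are best possible. Colorings with this property were previously obtained from letter frequencies: by Justin and Pirillo \cite{JP} for a particular morphic word, in \cite[Lemma~2]{DPZ1} for Sturmian words, and by Bernardino, Pacheco and Silva \cite{BPS} for words which have uniform frequencies and avoid some abelian power. We replace frequencies by an ordering argument from the theory of one-relator groups.

Finally, for Sturmian words we reduce five to four, and to three outside a countable set of words of each slope (Theorem~\ref{thm:sturm}). For standard Sturmian words and $N\geq1$, three is optimal (Theorem~\ref{thm:lower}). Thus the least $k$ in Question~\ref{que:main} is $3$, $4$ or $5$; we have not determined which.

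Our reference for standard facts on words is \cite{LO}.

\section{Separating colorings}\label{sec:sep}

Let $A$ be an alphabet, not necessarily finite. We fix a linear order on $A$ and order $A^\omega$ lexicographically. For $w=w_0w_1\cdots\in A^\omega$ we write $w[i,j)=w_i\cdots w_{j-1}$ and $w[i,\infty)=w_iw_{i+1}\cdots$. The word $w$ is {\em periodic} if $w=u^\omega$ for some $u\in A^+$, and {\em aperiodic} if none of its suffixes is periodic. The suffixes of an aperiodic word are pairwise distinct.

It is convenient to color all of $A^+$, although only the colors of factors matter. A factorization $U_1U_2\cdots$ into non-empty words is {\em monochromatic} if all the $U_i$ have the same color.

\begin{definition}
A coloring of $A^+$ separates a set $F\subseteq A^\omega$ if no word of $F$ has a monochromatic factorization. We denote by $\chi_N(w)$ the least number of colors in a coloring which separates $\{w[i,\infty)\mid 0\leq i\leq N\}$.
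\end{definition}

The usual proof of Theorem~\ref{thm:schutz} gives the following.

\begin{lemma}\label{lem:ramsey}
No finite coloring separates an infinite set of suffixes of a word $w$.
\end{lemma}
\begin{proof}
Let $I$ be the set of starting positions of these suffixes. Give each pair $i<j$ in $I$ the color of $w[i,j)$. Ramsey's theorem yields $i_1<i_2<\cdots$ in $I$ such that $w[i_1,i_2)\,w[i_2,i_3)\cdots$ is a monochromatic factorization of $w[i_1,\infty)$.
\qed\end{proof}

The next lemma is the lexicographic argument of Wojcik and Zamboni \cite{WZ}, applied to several words at once.

\begin{lemma}\label{lem:lex}
Any set $F$ of $n$ non-periodic infinite words can be separated with $n+1$ colors.
\end{lemma}
\begin{proof}
Let $x\in F$ and $U\in A^+$, so that $Ux\neq x$. If $Ux>x$, then $x<Ux<U^2x<\cdots$, whence $U^\omega>x$. Similarly, $Ux<x$ implies $U^\omega<x$.

Color $U$ by $\card\{x\in F\mid x<U^\omega\}$. If $x=U_1U_2\cdots\in F$ is a monochromatic factorization, then either $U_ix>x$ for all $i$, or $U_ix<x$ for all $i$. The sequence $x,\ U_1x,\ U_1U_2x,\ldots$ is therefore strictly monotone. But it converges to its first term, which is impossible.
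\qed\end{proof}

In this lemma $n+1$ cannot be replaced by a constant. Indeed, take $k$ letters and choose an aperiodic word over each pair of them. A coloring which separates these $\binom k2$ words must give different colors to all $k$ letters.

\begin{definition}
A coloring is stretching for $w$ if no suffix of $w$ has a monochromatic factorization into words of bounded length.
\end{definition}

Suppose that a stretching coloring for $w$ is given, and let $L\geq0$. An {\em $L$-chain} is a sequence of positions $n_0<\cdots<n_k$, with $k\geq0$ and $n_0\leq L$, such that the words $w[n_i,n_{i+1})$ have length at most $L$ and share one color. By K\"onig's lemma there are only finitely many $L$-chains. We let $R(L)$ be the largest position occurring in any of them.

\section{Preliminary Lemmas}

Let $u$ be a primitive word of length $p$, and let $y=(y_i)_{i\in\Zz}$ be the two-sided word of period $p$ with $y[0,p)=u$. Our first goal, Lemma~\ref{lem:height}, is to assign distinct heights to the positions modulo $p$, in such a way that each factor of $y$ determines whether it leads up or down.

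This fact is known in group theory. The group $\langle \alf u\mid u\rangle$, where $\alf u$ is the set of letters of $u$, is left-orderable \cite{Bro,BH,Ho}, and the $p$ proper prefixes of $u$ represent distinct elements of it \cite{We}. The resulting order was used in \cite{DH,HW,LW}. We give a direct proof for words, modeled on the tower argument of Brodski\u{\i} and Howie and on the count of uppermost arcs in the stackings of Louder and Wilton \cite{LW}.

For $C\subseteq\Zz$, an {\em arc} of $C$ is a pair $i<j$ of consecutive elements of $C$. Its {\em label} is $y[i,j)$.

\begin{lemma}\label{lem:count}
Let $C_1,\ldots,C_d$, $d\geq1$, be pairwise disjoint subsets of $\Zz$, each a union of at least two residue classes modulo $p$. Then their arcs carry, altogether, at least $d+1$ distinct labels.
\end{lemma}
\begin{proof}
Write $i\preceq j$ if $y[i,\infty)\leq y[j,\infty)$. Since $u$ is primitive, this induces a linear order on the residues modulo $p$. If $y[i,i+\ell)=y[i',i'+\ell)$, then
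\begin{equation}\label{eq:shift}
i'\preceq i\iff i'+t\preceq i+t\qquad(0\leq t\leq\ell).
\end{equation}
Identify arcs which differ by a translation by a multiple of $p$. As the $C_r$ are disjoint, an arc is then determined by the residue of its left end. Call an arc {\em leading} if its left end is $\preceq$-greatest among the left ends of all arcs with the same label. Each label belongs to exactly one leading arc, so it suffices to find $d+1$ leading arcs.

Let $m$ be a $\preceq$-greatest integer. Each $C_r$ has an arc $(i,j)$ with $i\leq m<j$. This arc is leading, by (\ref{eq:shift}) with $t=m-i$.

Now let $m'$ be $\preceq$-greatest in $C_1\cup\cdots\cup C_d$, say $m'\in C_1$. Both ends of every arc lie in this union. Hence the arc beginning at $m'$ and the arc ending at $m'$ are leading, by (\ref{eq:shift}) with $t=0$ and $t=\ell$, respectively. They are distinct, because $C_1$ contains at least two residue classes. Thus $C_1$ has at least two leading arcs, and every other $C_r$ has at least one.
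\qed\end{proof}

\begin{lemma}\label{lem:height}
There is a map $h:\Zz\rightarrow\Rr$ such that:
\begin{itemize}
\item[i)] $h(i)=h(j)$ if and only if $i\equiv j\pmod p$;
\item[ii)] for $i<j$, the sign of $h(j)-h(i)$ depends only on the word $y[i,j)$.
\end{itemize}
\end{lemma}
\begin{proof}
Call $h$ {\em admissible} if it has period $p$ and satisfies ii), the possible signs being $+$, $-$ and $0$. Constant maps are admissible. Choose an admissible $h$ with the largest possible number of values, and suppose that i) fails. Let $C_1,\ldots,C_d$ be the level sets of $h$ which contain at least two residue classes, and let $P$ be the finite set of labels of their arcs.

We seek a map $f:P\rightarrow\Rr$ such that, for each $r$, the sum of $f(y[i,j))$ over the arcs $(i,j)$ of $C_r$ with $0\leq i<p$ is zero. These are $d$ homogeneous linear equations, and $\card P>d$ by Lemma~\ref{lem:count}. So there is a non-zero solution $f$. By the choice of the equations, there is a map $g:\Zz\rightarrow\Rr$ of period $p$, vanishing outside the $C_r$, such that
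$$g(j)-g(i)=f(y[i,j))$$
for every arc $(i,j)$ of every $C_r$.

Set $h'=h+\epsilon g$, with $\epsilon>0$ so small that $h(i)<h(j)$ implies $h'(i)<h'(j)$. Since $f\neq0$, the map $h'$ is non-constant on some $C_r$, and so takes more values than $h$. We reach a contradiction by showing that $h'$ is admissible.

Let $y[i,i+\ell)=y[j,j+\ell)$. The differences $h(i+\ell)-h(i)$ and $h(j+\ell)-h(j)$ have the same sign. If it is non-zero, it is unchanged on passing to $h'$. If $p$ divides $\ell$, both differences remain zero. In the remaining case, $i,i+\ell\in C_r$ and $j,j+\ell\in C_{r'}$ for some $r,r'$. Applying ii) to the prefixes of $y[i,i+\ell)$ gives
$$i+t\in C_r\iff j+t\in C_{r'}\qquad(0\leq t\leq\ell).$$
The two occurrences are therefore cut into arcs with the same sequence of labels. Hence $g(i+\ell)-g(i)=g(j+\ell)-g(j)$, and the same equality holds for $h'$.
\qed\end{proof}

Fix such a map $h$ for each primitive word $u$, and define $\sigma_u:A^+\rightarrow\{+,-\}$ as follows. If $U=y[i,j)$ and $p$ does not divide $|U|$, then $\sigma_u(U)$ is the sign of $h(j)-h(i)$. All other words receive the color $+$.

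The last lemma of this section turns unbounded lengths into large jumps. It uses the familiar device of coloring by the parity of a scale.

\begin{lemma}\label{lem:scales}
Let $\sigma$ be stretching for $w$, and let $\varphi:\Nn\rightarrow\Nn$ be any map. There is a coloring $\tau:A^+\rightarrow\{0,1\}$ such that, whenever $w=VU_1U_2\cdots$ with both $\sigma$ and $\tau$ constant on the $U_i$, one has
$$|U_n|>\varphi(|VU_1\cdots U_{n-1}|)$$
for infinitely many $n$.
\end{lemma}
\begin{proof}
Let $R$ be the function associated with $\sigma$ in Section~\ref{sec:sep}. Choose integers $0=L_0<L_1<\cdots$ such that
$$L_{k+1}\geq\varphi(m)\quad\mbox{for all } m\leq R(L_k).$$
Put $\tau(U)=k\bmod 2$ when $L_k<|U|\leq L_{k+1}$.

Consider a factorization as in the statement. Take any $k$ with $L_k\geq|V|$ and $k\not\equiv\tau(U_1)\pmod 2$. Since $\sigma$ is stretching, there is a least $n$ with $|U_n|>L_k$. By the parity of $k$, in fact $|U_n|>L_{k+1}$. The starting positions of $U_1,\ldots,U_n$ form an $L_k$-chain, so $|VU_1\cdots U_{n-1}|\leq R(L_k)$. The required inequality follows for this $n$. Letting $k$ grow gives infinitely many such $n$.
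\qed\end{proof}

\section{Main results}

We say that a finite set $B\subseteq A^+$ {\em covers} $w$ if some suffix of $w$ belongs to $B^\omega$.

\begin{proposition}\label{prop:covers}
Let $w$ be an aperiodic word over a finite alphabet, and let $B_1,\ldots,B_r$ be finite sets, each of which covers $w$. Then there is a primitive word $u$ such that $\sigma_u$ takes both colors on every $B_k$.
\end{proposition}
\begin{proof}
Let $L$ be the largest length of a word in $B_1\cup\cdots\cup B_r$. For each $k$, fix a factorization of a suffix of $w$ over $B_k$, and let $D_k$ be the set of positions in $w$ at which its terms begin. For all large $n$, each of the sets
$$E_k(n)=\{t\mid 0\leq t<L,\ n+t\in D_k\}$$
is non-empty. The tuple $\bigl(w[n,n+L),E_1(n),\ldots,E_r(n)\bigr)$ takes finitely many values, so it is constant on an infinite set $I$ of such positions $n$.

Let $i=\min I$. For $j\in I$ with $j>i$, the equality $w[i,i+L)=w[j,j+L)$ shows that $w[i,j+L)$ has period $j-i$. It is thus a prefix of $u^\omega$, where $u$ is the primitive root of $w[i,j)$. If $|u|\leq L$ for every $j$, then the same $u$ arises for infinitely many $j$, and $w[i,\infty)=u^\omega$. This contradicts aperiodicity, so we may fix $j$ with $p=|u|>L$.

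Let $y$ and $h$ be associated with this $u$. Given $k$, choose $t\in E_k(i)=E_k(j)$. Then
$$y[t,t+j-i)=w[i+t,j+t)$$
is a product of words of $B_k$. Each of these words is shorter than $p$, so $h$ changes along it by a non-zero amount. The changes add up to zero, since $p$ divides $j-i$. Hence both signs occur.
\qed\end{proof}

\begin{theorem}\label{thm:two}
An infinite word $w$ is aperiodic if and only if there is a $2$-coloring under which no suffix of $w$ has a monochromatic factorization into words of bounded length.
\end{theorem}
\begin{proof}
A suffix $u^\omega$ has such a factorization under every coloring. Conversely, let $w$ be aperiodic. We may assume that $A=\alf w$.

Suppose first that $A$ is finite. For each finite set $B$ covering $w$, the colorings which take both colors on $B$ form a closed subset of the compact space $\{+,-\}^{A^+}$. By Proposition~\ref{prop:covers}, any finitely many of these closed sets have a common element. Hence some coloring $\sigma$ belongs to all of them. If a suffix of $w$ is factorized into words of bounded length, these words form a finite set covering $w$, on which $\sigma$ is not constant.

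Suppose now that $A$ is infinite. The uncountably many maps $\pi:A\rightarrow\{0,1\}$ give distinct words $\pi(w)$, while only countably many binary words have a periodic suffix. So some $\pi(w)$ is aperiodic. If $\sigma$ is a stretching $2$-coloring for $\pi(w)$, then $U\mapsto\sigma(\pi(U))$ is stretching for $w$.
\qed\end{proof}

For uniformly recurrent words we also obtain the finite form of this property, which is the one studied in \cite{BPS,JP}.

\begin{corollary}
Every aperiodic uniformly recurrent word $w$ has a $2$-coloring with the following property: for each $L$ there is $k$ such that no factor of $w$ is a product of $k$ words of the same color and of length at most $L$.
\end{corollary}
\begin{proof}
Take a stretching $2$-coloring and put $n=R(L)+L$. If $k$ is large, any such product contains an occurrence of $w[0,n)$. The cut points lying in this occurrence give an $L$-chain whose last term exceeds $n-L=R(L)$, a contradiction.
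\qed\end{proof}

Given $w$ and $N$, call a non-empty word {\em $N$-initial} if it is a prefix of $w[i,\infty)$ for some $i\leq N$.

\begin{proposition}\label{prop:initial}
Let $w$ be aperiodic, let $\sigma$ be stretching for $w$, and let $N\geq0$. There is a coloring $\tau:A^+\rightarrow\{0,1\}$ such that no suffix of $w$ has a factorization into $N$-initial words on which both $\sigma$ and $\tau$ are constant.
\end{proposition}
\begin{proof}
For $n>N$, let $\varphi(n)$ be the largest length of a common prefix of $w[n,\infty)$ and one of the words $w[i,\infty)$, $i\leq N$. It is finite because the suffixes of $w$ are distinct. Put $\varphi(n)=0$ for $n\leq N$, and take $\tau$ from Lemma~\ref{lem:scales}. If $w=VU_1U_2\cdots$ and all the $U_n$ are $N$-initial, then $|U_n|\leq\varphi(|VU_1\cdots U_{n-1}|)$ for all large $n$. So $\sigma$ and $\tau$ cannot both be constant on the $U_n$.
\qed\end{proof}

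\begin{theorem}\label{thm:five}
Let $w$ be an aperiodic word and let $N\geq0$. There is a coloring with five colors such that $|V|>N$ whenever $w=VU_1U_2\cdots$ and all the $U_i$ have the same color. In other words, $\chi_N(w)\leq5$.
\end{theorem}
\begin{proof}
Take a stretching $2$-coloring $\sigma$ from Theorem~\ref{thm:two}, and then $\tau$ from Proposition~\ref{prop:initial}. As in \cite{DPZ1}, we reserve one color for the words which cannot begin the factorization:
$$c(U)=\left\{\begin{array}{ll}
(\sigma(U),\tau(U))\quad & \mbox{if $U$ is $N$-initial,}\\
0 & \mbox{otherwise.}
\end{array}\right.$$
Suppose that $w=VU_1U_2\cdots$, with $|V|\leq N$ and $c$ constant on the $U_i$. Then $U_1$ is $N$-initial, hence so is every $U_i$. This contradicts Proposition~\ref{prop:initial}.
\qed\end{proof}

We can now treat an arbitrary set of suffixes of an arbitrary word.

\begin{theorem}\label{thm:char}
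A non-empty set $F$ of suffixes of an infinite word $w$ is separated by some finite coloring if and only if $F$ is finite and contains no periodic word. In that case $\min\{5,\,1+\card F\}$ colors suffice.
\end{theorem}
\begin{proof}
The conditions are necessary by Lemma~\ref{lem:ramsey} and because $uuu\cdots$ is always monochromatic. Suppose that they hold. By Lemma~\ref{lem:lex} and Theorem~\ref{thm:five}, it remains to find a separating $5$-coloring when $w$ has a periodic suffix.

Let $m$ be least such that $w[m,\infty)$ is periodic, and write $w[m,\infty)=u^\omega$ with $u$ primitive of length $p$. Every word of $F$ begins at a position less than $m$. In particular $m\geq1$, and $w_{m-1}\neq w_{m-1+p}$ by minimality.

Form a graph on the set $K$ of conjugates of $u$ as follows. For each $i$ with $\max\{0,m-p\}\leq i<m$ and $w[i,i+p)\in K$, join $w[i,i+p)$ to $w[i+p,i+2p)$. There are no loops, since $w_{m-1}\neq w_{m-1+p}$. The words $w[i+p,i+2p)$ are pairwise distinct conjugates of $u$, so every subgraph has at most as many edges as vertices. Hence every non-empty subgraph has a vertex of degree at most $2$, and the graph has a proper coloring with colors $0,1,2$.

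For $v\in K$ and $k\geq1$, give $v^k$ the color of the vertex $v$. Give every other word $U$ the color $\sigma_u(U)\in\{+,-\}$. Suppose that $w[n,\infty)$, with $n<m$, has a monochromatic factorization.

\medskip\noindent
Case 1. Its color is $+$ or $-$. All but finitely many terms are factors of $u^\omega$, and their lengths are not divisible by $p$, since they are not powers of words of $K$. The map $h$ of Lemma~\ref{lem:height} is then strictly monotone along an infinite sequence of positions. This is impossible, as $h$ takes only $p$ values.

\medskip\noindent
Case 2. Its color is $0$, $1$ or $2$. Cutting the terms into pieces of length $p$ gives a monochromatic factorization over $K$. The piece containing position $m-1$ and the next piece are adjacent in the graph, a contradiction.
\qed\end{proof}

\section{The case of Sturmian words}

We use two classical descriptions, both found in \cite[Chap.~2]{LO}. Here {\em standard} is synonymous with {\em characteristic}.

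\medskip

Fact 1. Let $s\in\{a,b\}^\omega$ be Sturmian. After exchanging the letters if necessary, there are an irrational $\alpha\in(0,1)$ and a real $\rho$ such that the fractional parts $\theta_n\in[0,1)$ of $\rho+n\alpha$ satisfy
$$\theta_{n+1}-\theta_n=\left\{\begin{array}{ll}\alpha&\mbox{if } s_n=a,\\ \alpha-1\quad&\mbox{if } s_n=b.\end{array}\right.$$
If $\theta_n=0$, then $s[n+1,\infty)$ is standard.

\medskip

Fact 2. Let $s$ be a standard Sturmian word beginning with $a$. There are integers $d_n\geq1$ such that the words defined by
$$z_{-1}=b,\qquad z_0=a,\qquad z_n=z_{n-1}^{d_n}z_{n-2}\quad(n\geq1)$$
are prefixes of $s$ for all $n\geq0$.

\begin{theorem}\label{thm:sturm}
Let $s$ be a Sturmian word and let $N\geq0$. Then $\chi_N(s)\leq4$. If none of the suffixes $s[k,\infty)$, $k\geq2$, is standard, then $\chi_N(s)\leq3$.
\end{theorem}
\begin{proof}
With the notation of Fact~1, put $\delta(U)=\alpha|U|-|U|_b$, where $|U|_b$ counts the occurrences of $b$ in $U$. Then $\delta(U)\neq0$ for $U\in A^+$, and
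$$\delta(s[i,j))=\theta_j-\theta_i.$$
Let $\sigma(U)$ be the sign of $\delta(U)$. On the factors of $s$ this is the coloring by richness of \cite{DPZ1}. It is stretching, since $(\theta_n)$ is bounded and $|\delta|$ is bounded away from $0$ on words of bounded length.

Suppose that $n_1<n_2<\cdots$ are positions such that the words $U_k=s[n_k,n_{k+1})$ are $N$-initial and all have the same sign. Then $(\theta_{n_k})$ is strictly monotone; let $\lambda$ be its limit. As $\delta(U_k)\rightarrow0$, we have $|U_k|\rightarrow\infty$. Choose $i_k\leq N$ such that $U_k$ is a prefix of $s[i_k,\infty)$, and put $\epsilon_k=\theta_{n_k}-\theta_{i_k}$. Comparing the two occurrences of $U_k$ gives
\begin{equation}\label{eq:copy}
\theta_{n_k+t}=\theta_{i_k+t}+\epsilon_k\qquad(0\leq t\leq|U_k|).
\end{equation}
By density, the minimum and the maximum of $\theta_{i_k+t}$ over this range of $t$ tend to $0$ and $1$, respectively. The left side of (\ref{eq:copy}) lies in $[0,1)$, so $\epsilon_k\rightarrow0$. Since $\theta_{i_k}$ takes finitely many values, there is $k_0$ such that $\theta_{i_k}=\lambda$ and $n_k>N$ for all $k\geq k_0$.

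\medskip\noindent
Case 1. The common sign is $+$. Then $\epsilon_k=\theta_{n_k}-\lambda<0$ for $k\geq k_0$. Since the supremum $1$ of $(\theta_j)$ is not attained, there is $M>n_{k_0}$ such that $\theta_M>\theta_j$ for $1\leq j<M$. Choose $k$ with $n_k<M\leq n_{k+1}$, and put $j=M-n_k+i_k$. Then $1\leq j<M$, while (\ref{eq:copy}) gives $\theta_M<\theta_j$. So this case cannot occur.

\medskip\noindent
Case 2. The common sign is $-$. If $\theta_j\neq0$ for all $j\geq1$, then the infimum $0$ of $(\theta_j)_{j\geq1}$ is not attained, and the same argument applies with the inequalities between values of $\theta$ reversed. So this case can occur only if $\theta_j=0$ for some $j\geq1$, and then $s[j+1,\infty)$ is standard.

\medskip

Color the $N$-initial words by $\sigma$, and give all other words a third color. A monochromatic factorization of $s[i,\infty)$, $i\leq N$, consists of $N$-initial words of one sign. The two cases therefore prove the second assertion. For the first, split the class of $N$-initial words of sign $-$ in two by the coloring $\tau$ of Proposition~\ref{prop:initial}.
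\qed\end{proof}

A single word needs only two colors \cite{WZ}. The next theorem shows that this already fails for a word together with its first proper suffix.

\begin{theorem}\label{thm:lower}
If $s$ is a standard Sturmian word, then $\chi_N(s)=3$ for every $N\geq1$.
\end{theorem}
\begin{proof}
There is only one standard word of each slope, so no proper suffix of $s$ is standard. Thus $\chi_N(s)\leq3$ by Theorem~\ref{thm:sturm}.

Assume that $s$ begins with $a$, write $s=as'$, and suppose that $c:A^+\rightarrow\{0,1\}$ separates $\{s,s'\}$. We may assume that $c(a)=0$. For $n\geq0$, the word $z_n$ of Fact~2 begins with $a$, so we can define $z'_n$ by $az'_n=z_na$. The recurrence gives
$$s\in\{z_n,z_{n+1}\}^\omega,\qquad\mbox{and hence}\qquad s'\in\{z'_n,z'_{n+1}\}^\omega.$$
Neither pair can be monochromatic. Since $z_0=z'_0=a$, it follows that
$$c(z_n)=c(z'_n)=n\bmod2\qquad(n\geq0).$$
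Moreover, $z_2=z_1^{d_2-1}(z_1a)$, so that $s\in\{z_1,z_1a\}^\omega$ and $c(z_1a)=0$.

For $k\geq1$, the prefix $z_{2k+1}$ ends with $b$. As $s\in\{a,a^{d_1}b\}^\omega$ does not contain $bb$, the word $P_k=z_{2k+1}a$ is also a prefix of $s$. It has the two expressions
$$P_k=z_{2k}^{d_{2k+1}}z_{2k-2}^{d_{2k-1}}\cdots z_2^{d_3}\,(z_1a)=a\,z'_{2k+1}.$$
The first is a product of words of color $0$. The second is the letter $a$ followed by a word of color $1$.

By Lemma~\ref{lem:ramsey}, for some $k$ the suffix of $s$ following $P_k$ has a monochromatic factorization. If its color is $0$, the first expression extends it to a monochromatic factorization of $s$. If its color is $1$, the second extends it to one of $s'$. Either way $c$ does not separate $\{s,s'\}$.
\qed\end{proof}

We know of no aperiodic word which requires more than three colors.

\begin{Question}
Is $\chi_N(w)\leq3$ for every aperiodic word $w$ and every $N$?
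\end{Question}

\end{document}
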